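\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\D}{\mathrm d}
\newcommand{\deq}{\coloneqq}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\Ren}{\mathcal R}
\newcommand{\FI}{\mathcal I}
\newcommand{\CLOI}{C_{\mathsf{LOI}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lVert #1\rVert_{*}}
\DeclareMathOperator{\dv}{div}

\title{Langevin Monte Carlo from Poincar\'e to Log-Sobolev\\ without Girsanov's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
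Chewi, Erdogdu, Li, Shen, and Zhang proved that Langevin Monte Carlo (LMC) converges in R\'enyi divergence when the target satisfies a Lata\l{}a--Oleszkiewicz inequality and the potential has a H\"older continuous gradient. Their proof applies Girsanov's theorem twice and needs tail bounds for an auxiliary diffusion. We give a short, self-contained proof that looks only at the Gaussian kernel of a single step, through integration by parts and Tweedie's formula. It yields a stronger theorem: the guarantee persists at all later iterations, and in the smooth Poincar\'e case the complexity improves from $\widetilde O(d^3/\varepsilon)$ to $\widetilde O(d^2/\varepsilon)$.
\end{abstract}

\section{Introduction}

A basic method for sampling from a density $\pi\propto\exp(-V)$ on $\R^d$ is Langevin Monte Carlo,
\begin{align}\label{eq:lmc}\tag{$\mathsf{LMC}$}
    x_{(k+1)h} = x_{kh} - h\,\nabla V(x_{kh}) + \sqrt 2\,(B_{(k+1)h}-B_{kh})\,,\qquad k\in\N\,,
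\end{align}
where $h>0$ is the step size and $B$ is a standard Brownian motion independent of $x_0$. It discretizes the Langevin diffusion, whose speed of convergence is governed by the functional inequalities that $\pi$ satisfies. One would like such an inequality, together with some smoothness of $V$, to suffice for the algorithm as well.

\paragraph{Guarantees under functional inequalities.}
Vempala and Wibisono~\cite{VW19} obtained such a guarantee in KL divergence under a log-Sobolev inequality (LSI), by differentiating the divergence along an interpolation of the iterates. R\'enyi guarantees followed under strong convexity or dissipativity~\cite{GT20,EHZ22}. The main theorem of Chewi, Erdogdu, Li, Shen, and Zhang~\cite[Theorem 7]{CELSZ} needs neither. It allows H\"older continuous gradients and covers the whole Lata\l{}a--Oleszkiewicz scale~\cite{LO00}, from the Poincar\'e inequality to the LSI. This is the theorem that we prove anew.

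\paragraph{The difficulty in R\'enyi divergence.}
When the R\'enyi divergence is differentiated along the interpolation, the discretization error appears under a measure tilted by a power of the unknown density ratio. In~\cite[Theorems 4 and 6]{CELSZ}, the tilt is removed with the Donsker--Varadhan principle and an LSI, either for the target or for the iterates. For the general theorem, those authors turn instead to path space. They compare LMC with the diffusion by Girsanov's theorem, and obtain the tail bounds this requires from a second Girsanov comparison with a diffusion for a modified target $\hat\pi$. The extension to weak Poincar\'e inequalities in~\cite{MFHBE23} follows the same route, and we know of no other proof.

\subsection{Contributions}

\paragraph{A direct proof.}
We show that the tilted error can be bounded with no functional inequality at all. Under H\"older smoothness alone, LMC dissipates R\'enyi divergence at least half as fast as the diffusion would, unless the R\'enyi Fisher information is already small (Proposition~\ref{prop:dissipation}). The theorem then follows from a scalar differential inequality. No path measures, modified targets, tail bounds, or changes of R\'enyi order are needed.

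\paragraph{An improved rate.}
Because errors are not summed over the time horizon, the step size no longer depends on the initialization. For an initial divergence of order $d$, the complexity becomes $\widetilde O(d^{2/\alpha}/\varepsilon^{1/s})$, where $\alpha$ is the order of the functional inequality and $s$ is the H\"older exponent (Theorem~\ref{thm:main}).

\paragraph{Relation to earlier techniques.}
The interpolation and the formula for the derivative along it come from~\cite{VW19,EHZ22}. The tilted measure, and the idea of absorbing errors into the R\'enyi Fisher information, come from~\cite[Section 5.1]{CELSZ}. Our two Gaussian tools are classical: Stein's integration by parts~\cite{Ste81} and Tweedie's formula (see~\cite{Efr11}). Integration by parts against the one-step kernel was used for the KL analysis of LMC in~\cite{MFWB22}. Closest in technique is the work of Xin and Zhang~\cite[Lemma 4.2 and Appendix B]{XZ26}, who use Gaussian integration by parts with a density-ratio weight to bound the stationary density ratio of a Moreau--Yosida scheme. We therefore claim no priority for identity~\eqref{eq:stein} below. Their target is strongly log-concave with Lipschitz gradient, and their estimate is closed with its LSI. Our contribution is to combine this identity with Tweedie's formula into a bound on the tilted displacement (Lemma~\ref{lem:displacement}) that involves neither isoperimetry nor second derivatives of $V$, and to show that it gives the general theorem.

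\subsection{Notation and organization}

Measures are identified with their Lebesgue densities, $\norm\cdot$ is the Euclidean norm, and $\widetilde O$, $\widetilde\Theta$ suppress logarithmic factors. A subscript $s$ allows constants to depend on $s$. Throughout, $V$ is continuously differentiable and, for some $s\in(0,1]$ and $L>0$,
\begin{align}\label{eq:holder}\tag{$s$\textsf{-H\"older}}
    \norm{\nabla V(x)-\nabla V(y)}\le L\,\norm{x-y}^s\qquad\text{for all }x,y\in\R^d\,.
\end{align}

Section~\ref{scn:functional} introduces the functional inequalities and Section~\ref{scn:results} states the results. Section~\ref{scn:overview} explains the idea, Section~\ref{scn:proofs} contains the proofs, and Section~\ref{scn:conclusion} concludes. Appendix~\ref{scn:appendix} checks the integrability needed for the calculus.

\section{Functional inequalities and R\'enyi Fisher information}\label{scn:functional}

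For $q>1$ and a probability measure $\mu$ with $\rho\deq\D\mu/\D\pi$, the R\'enyi divergence and the R\'enyi Fisher information are
\begin{align*}
    \Ren_q(\mu\mmid\pi)\deq\frac{\ln\E_\pi(\rho^q)}{q-1}\,,\qquad
    \FI_q(\mu\mmid\pi)\deq\frac{\E_\pi[\rho^q\,\norm{\nabla\ln\rho}^2]}{\E_\pi(\rho^q)}
    =\frac{4}{q^2}\,\frac{\E_\pi[\norm{\nabla(\rho^{q/2})}^2]}{\E_\pi(\rho^q)}\,.
\end{align*}
The divergence is non-decreasing in $q$, and it is $+\infty$ if $\mu\not\ll\pi$. For orientation, the Langevin diffusion satisfies $\partial_t\Ren_q=-q\,\FI_q$~\cite{VW19}; we will not use this fact.

The measure $\pi$ satisfies the Lata\l{}a--Oleszkiewicz inequality of order $\alpha\in[1,2]$ with constant $\CLOI$ if, for all smooth $f$ and all $p\in(1,2)$,
\begin{align}\label{eq:lo}\tag{$\mathsf{LOI}$}
    \E_\pi(f^2)-{\E_\pi(|f|^p)}^{2/p}\le\CLOI\,{(2-p)}^{2-2/\alpha}\,\E_\pi[\norm{\nabla f}^2]\,.
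\end{align}
The endpoints $\alpha=1$ and $\alpha=2$ correspond to the Poincar\'e inequality and the LSI. By cutting off and mollifying, \eqref{eq:lo} extends to all $f\in C^1$ with $f,\nabla f\in L^2(\pi)$, and by continuity it extends to $p=1$. It enters our proof only through the next lemma.

\begin{lemma}\label{lem:lo}
    Assume~\eqref{eq:lo} and let $q\ge2$. If $\D\mu/\D\pi$ is positive and $C^1$, and $\Ren_q(\mu\mmid\pi)<\infty$, then
    \begin{align*}
        \FI_q(\mu\mmid\pi)\ge\frac{\varphi(\Ren_q(\mu\mmid\pi))}{q^2\CLOI}\,,\qquad\text{where}\quad
        \varphi(a)\deq\begin{cases}a\,,&a\le1\,,\\ a^{2-2/\alpha}\,,&a\ge1\,.\end{cases}
    \end{align*}
\end{lemma}

Up to the constant, this is the estimate behind~\cite[Theorem 2]{CELSZ}, where it is derived through a super Poincar\'e inequality. We read it off~\eqref{eq:lo} by choosing $p$. The choice $p=1$ is the argument of~\cite{VW19} for the Poincar\'e case.

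\section{Main results on Langevin Monte Carlo}\label{scn:results}

Let $\mu_t$ be the law of the interpolation of~\eqref{eq:lmc} given by
\begin{align*}
    x_t\deq x_{kh}-(t-kh)\,\nabla V(x_{kh})+\sqrt2\,(B_t-B_{kh})\,,\qquad t\in[kh,(k+1)h]\,.
\end{align*}

\subsection{Convergence under a Lata\l{}a--Oleszkiewicz inequality}

\begin{theorem}\label{thm:main}
    Assume~\eqref{eq:lo} of order $\alpha$ and~\eqref{eq:holder}. Let $q\ge2$ and $\varepsilon^{-1},\CLOI,L\ge1$, and suppose that $R_0\deq\max\{1,\Ren_q(\mu_0\mmid\pi)\}$ is finite. Set
    \begin{align*}
        h_\star\deq\frac1{4d}\,\Bigl(\frac{\varepsilon}{4q^2\CLOI L^2}\Bigr)^{1/s}\,,\qquad
        T_\star\deq2q\CLOI\,\Bigl(\frac{R_0^{2/\alpha-1}-1}{2/\alpha-1}+\ln\frac1\varepsilon\Bigr)\,,
    \end{align*}
    where the first fraction in $T_\star$ means $\ln R_0$ if $\alpha=2$. Then,
    \begin{align*}
        \Ren_q(\mu_{Nh}\mmid\pi)\le\varepsilon\qquad\text{for every }h\in(0,h_\star]\text{ and every }N\ge T_\star/h\,.
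    \end{align*}
    In particular, with $h=h_\star$ it suffices to take
    \begin{align}\label{eq:new_rate}
        N=\widetilde O_s\Bigl(\frac{dq^{1+2/s}\,\CLOI^{1+1/s}L^{2/s}\,R_0^{2/\alpha-1}}{\varepsilon^{1/s}}\Bigr)\,.
    \end{align}
\end{theorem}

\paragraph{Recovering the original theorem.}
Under these hypotheses and some further ones, such as $\nabla V(0)=0$, \cite[Theorem 7]{CELSZ} states that $\Ren_q(\mu_{Nh}\mmid\pi)\le\varepsilon$ for a choice of
\begin{align}\label{eq:old_rate}
    h=\widetilde\Theta_s\Bigl(\frac{h_\star}{\bar R^{(2/\alpha-1)/s}\,M}\Bigr)\,,\qquad
    N=\widetilde\Theta_s\Bigl(\frac{dq^{1+2/s}\,\CLOI^{1+1/s}L^{2/s}\,\bar R^{(2/\alpha-1)\,(1+1/s)}}{\varepsilon^{1/s}}\,M\Bigr)\,.
\end{align}
Here\footnote{The truncation of $\bar R$ at $1$ is implicit in~\cite{CELSZ}, whose proof absorbs a time of order $q\CLOI\ln(1/\varepsilon)$ into $\widetilde\Theta(q\CLOI\bar R^{2/\alpha-1})$.}
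\begin{align*}
    \bar R\deq\max\{1,\Ren_{2q-1}(\mu_0\mmid\pi)\}\,,\qquad
    M\deq\max\Bigl\{1,\ (q\varepsilon)^{1/s},\ \frac{(\E_\pi\norm\cdot)^s}{d},\ \frac{\Ren_2(\mu_0\mmid\hat\pi)^{s/2}}{d}\Bigr\}\,.
\end{align*}
Since $\bar R\ge R_0\ge1$ and $M\ge1$, the step size $h=h_\star/(\bar R^{(2/\alpha-1)/s}M)$ is at most $h_\star$. Since $(a^\beta-1)/\beta\le a^\beta\ln a$ for $a\ge1$ and $\beta>0$, the time $T\deq2q\CLOI\bar R^{2/\alpha-1}\,(1+\ln(\bar R/\varepsilon))$ is at least $T_\star$. Theorem~\ref{thm:main} with this $h$ and $N=\lceil T/h\rceil$ thus gives~\eqref{eq:old_rate}, with its dependence on every parameter.

The larger step size $h_\star$ saves the factor $\bar R^{(2/\alpha-1)/s}M$. Table~\ref{table:comparison} shows the effect on the dimension dependence. For $\alpha=s=1$, we obtain without convexity the rate that~\cite[Theorem 6]{CELSZ} gives for log-concave targets.

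\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Source & Assumption & Metric & Complexity\\
\hline
\cite{BCESZ22} (averaged LMC) & Poincar\'e, $s=1$ & $\mathrm{TV}^2$ & $d^2/\varepsilon^2$\rule{0pt}{1.1em}\\
\cite[Theorem 6]{CELSZ} & log-concave, $s=1$ & R\'enyi & $d^2/\varepsilon$\\
\cite[Theorem 7]{CELSZ} & Poincar\'e, $s=1$ & R\'enyi & $d^3/\varepsilon$\\
\textbf{Theorem~\ref{thm:main}} & Poincar\'e, $s=1$ & R\'enyi & $d^2/\varepsilon$\\[0.4em]
\cite[Theorem 7]{CELSZ} & \eqref{eq:lo}, any $s$ & R\'enyi & $d^{2/\alpha+(2/\alpha-1)/s}/\varepsilon^{1/s}$\\
\textbf{Theorem~\ref{thm:main}} & \eqref{eq:lo}, any $s$ & R\'enyi & $d^{2/\alpha}/\varepsilon^{1/s}$\\
\hline
\end{tabular}
\caption{Iteration counts up to logarithmic factors, when the initial divergences and $\E_\pi\norm\cdot$ are $\widetilde O(d)$ and all parameters other than $d$ and $\varepsilon$ are held fixed.}\label{table:comparison}
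\end{table}

\paragraph{R\'enyi bias.}
As Theorem~\ref{thm:main} holds for all large $N$, it also shows that $\limsup_{N\to\infty}\Ren_q(\mu_{Nh}\mmid\pi)\le4q^2\CLOI L^2\,(4dh)^s$ whenever the right-hand side is at most $1$.

\subsection{Dissipation under smoothness alone}

The whole discretization analysis is contained in the following statement.

\begin{proposition}\label{prop:dissipation}
    Assume~\eqref{eq:holder}, $q\ge2$, and $\Ren_q(\mu_0\mmid\pi)<\infty$. Let $r\deq2\sqrt{dh}$ and suppose that
    \begin{align}\label{eq:step}
        Lr^{s-1}\le\frac1{16qh}\,.
    \end{align}
    Then $t\mapsto\Ren_q(\mu_t\mmid\pi)$ is finite and continuous on $[0,\infty)$. At each $t\notin h\N$ it is differentiable, $\D\mu_t/\D\pi$ is positive and $C^1$, and
    \begin{align*}
        \FI_q(\mu_t\mmid\pi)\ge4L^2r^{2s}\qquad\Longrightarrow\qquad
        \partial_t\Ren_q(\mu_t\mmid\pi)\le-\frac q2\,\FI_q(\mu_t\mmid\pi)\,.
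    \end{align*}
\end{proposition}

\section{Technical overview}\label{scn:overview}

Consider the first step, and let $\rho_t\deq\D\mu_t/\D\pi$. The derivative of $\Ren_q(\mu_t\mmid\pi)$ is $-q\,\FI_q$ plus an error involving $\nabla V(x_t)-\nabla V(x_0)$, weighted by $\rho_t^{q-1}(x_t)$. By smoothness, we need only bound the weighted size of $x_t-x_0$, which consists of a noise part and a drift part.

\paragraph{The noise.}
Given $x_0$, the noise is Gaussian, so we may integrate by parts. The derivative falls on the weight and produces $\nabla\ln\rho_t$, whose weighted second moment is exactly $\FI_q$.

\paragraph{The drift.}
We have $\nabla V=\nabla\ln\rho_t-\nabla\ln\mu_t$. The first term is again measured by $\FI_q$. By Tweedie's formula, the second is a conditional expectation of the rescaled noise, which has just been bounded.

\medskip
The weighted displacement is therefore of order at most $\sqrt{dh}+qh\sqrt{\FI_q}$. The first term is the size of an ordinary Brownian increment, and the second is absorbed by the dissipation.

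\section{Proofs}\label{scn:proofs}

\subsection{Proof of Lemma~\ref{lem:lo}}

Write $\rho\deq\D\mu/\D\pi$ and $R\deq\Ren_q(\mu\mmid\pi)$. We may assume that $\FI_q(\mu\mmid\pi)<\infty$. Take $f\deq\rho^{q/2}$ and $p\in[1,2)$, so that $\E_\pi(f^2)=\E_\mu(\rho^{q-1})=e^{(q-1)R}$. As $0\le pq/2-1\le q-1$, Jensen's inequality gives $\E_\pi(f^p)=\E_\mu(\rho^{pq/2-1})\le e^{(pq/2-1)R}$. Dividing~\eqref{eq:lo} by $\E_\pi(f^2)$, we get
\begin{align*}
    \frac{q^2\CLOI}{4}\,\FI_q(\mu\mmid\pi)\ge\frac{1-e^{-(2-p)R/p}}{{(2-p)}^{2-2/\alpha}}\,.
\end{align*}
If $R\le1$, take $p=1$; the right-hand side is $1-e^{-R}\ge R/2$. If $R>1$, take $p=2-1/R$; it is at least $(1-e^{-1/2})\,R^{2-2/\alpha}$. In both cases it is at least $\varphi(R)/4$. \qed

\subsection{Proof of Proposition~\ref{prop:dissipation}}

It suffices to treat the interval $[0,h]$. Indeed, the conclusion there includes $\Ren_q(\mu_h\mmid\pi)<\infty$, so we can restart from $\mu_h$ and induct. Fix $t\in(0,h)$.

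\subsubsection{The Gaussian kernel and the tilted measure}

The density of $x_t$ at $x$, given $x_0=y$, is
\begin{align*}
    P_t(y,x)=c_d\,t^{-d/2}\exp(-t\,\norm w^2)\,,\qquad w\deq\frac{x-y+t\,\nabla V(y)}{2t}\,,
\end{align*}
where $c_d\le1$ is the Gaussian normalizing constant. Direct differentiation gives
\begin{align}\label{eq:kernel}
    \nabla_xP_t=-wP_t\,,\qquad
    \dv_x(wP_t)=\Bigl(\frac d{2t}-\norm w^2\Bigr)P_t\,,\qquad
    \partial_tP_t=\dv_x\bigl((\nabla V(y)-w)\,P_t\bigr)\,.
\end{align}
We regard functions of $(y,x)$, such as $w$, as random variables by evaluating them at $(x_0,x_t)$. Set
\begin{align*}
    u\deq\nabla\ln\rho_t(x_t)\,,\qquad\delta\deq\nabla V(x_t)-\nabla V(x_0)\,,\qquad\bar w\deq\E[w\mid x_t]\,.
\end{align*}
Let $Z_t\deq\E_\pi(\rho_t^q)$ and $\psi_t\deq\rho_t^{q-1}/Z_t$. Since $\E\psi_t(x_t)=1$, we can define a tilted expectation and its $L^2$ norm by
\begin{align*}
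    \tE X\deq\E[\psi_t(x_t)\,X]\,,\qquad\tn X^2\deq\tE[\norm X^2]\,.
\end{align*}
In this notation, $\tn u^2=\FI_q(\mu_t\mmid\pi)$. The weight depends only on $x_t$, so tilting does not change the conditional law of $x_0$ given $x_t$. Hence $\bar w$ is also the tilted conditional expectation of $w$, that is, its orthogonal projection for $\tn\cdot$ onto functions of $x_t$.

The next lemma, proved in Appendix~\ref{scn:appendix}, says that these quantities are finite and that the usual rules of calculus apply. Its last part is integration by parts, with $\nabla\psi_t=(q-1)\,\psi_t\,\nabla\ln\rho_t$.

\begin{lemma}[regularity]\label{lem:regularity}
    Under the hypotheses of Proposition~\ref{prop:dissipation}, $Z_t$ is finite and continuous on $[0,h]$, and the following hold for $t\in(0,h)$.
    \begin{enumerate}
        \item[(a)] The function $\rho_t$ is positive and $C^1$, the formula $\mu_t(x)=\int P_t(y,x)\,\mu_0(\D y)$ can be differentiated under the integral in $t$ and $x$, and $\partial_tZ_t=q\int\rho_t^{q-1}\,\partial_t\mu_t$.
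        \item[(b)] The vectors $x_t-x_0$, $\nabla V(x_0)$, $w$, $\delta$, and $u$ have finite norm $\tn\cdot$.
        \item[(c)] For $v=w$ and for $v=\nabla V(y)-w$,
        \begin{align}\label{eq:ibp}
            \iint\psi_t(x)\,\dv_x(vP_t)\,\D x\,\mu_0(\D y)=-(q-1)\,\tE\langle u,v\rangle\,,
        \end{align}
        and the integral converges absolutely.
    \end{enumerate}
\end{lemma}

Each identity in~\eqref{eq:kernel} now has one consequence. The first gives Tweedie's formula $\nabla\ln\mu_t(x_t)=-\bar w$. Thus $u=\nabla V(x_t)-\bar w$, or equivalently
\begin{align}\label{eq:tweedie}
    \nabla V(x_0)=u+\bar w-\delta\,.
\end{align}
The second, inserted into~\eqref{eq:ibp} with $v=w$, gives
\begin{align}\label{eq:stein}
    \tn w^2=\frac d{2t}+(q-1)\,\tE\langle u,w\rangle\,.
\end{align}
The third, inserted into~\eqref{eq:ibp} with $v=\nabla V(y)-w$, gives
\begin{align}\label{eq:derivative}
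    \partial_t\Ren_q(\mu_t\mmid\pi)=\frac q{q-1}\int\psi_t\,\partial_t\mu_t
    =-q\,\tE\langle u,\nabla V(x_0)-w\rangle
    =-q\,\tE\langle u,u-\delta\rangle\,.
\end{align}
In the last step we replaced $w$ by $\bar w$, which is allowed because $u$ is a function of $x_t$, and then used~\eqref{eq:tweedie}.

\subsubsection{Bounding the discretization error}

\begin{lemma}[tilted displacement]\label{lem:displacement}
    In the setting above,
    \begin{align*}
        \tn{x_t-x_0}\le\sqrt{2dt}+(2q-1)\,t\,\tn u+t\,\tn\delta\,.
    \end{align*}
\end{lemma}
\begin{proof}
    By~\eqref{eq:stein} and Cauchy--Schwarz, $\tn w^2\le d/(2t)+(q-1)\,\tn u\,\tn w$. Solving the quadratic inequality,
    \begin{align*}
        \tn w\le\sqrt{d/(2t)}+(q-1)\,\tn u\,.
    \end{align*}
    By the definition of $w$ and~\eqref{eq:tweedie},
    \begin{align*}
        x_t-x_0=2tw-t\,\nabla V(x_0)=t\,(2w-\bar w)-tu+t\delta\,.
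    \end{align*}
    Since $\bar w$ is an orthogonal projection of $w$, we have $\tn{2w-\bar w}^2=4\,\tn w^2-3\,\tn{\bar w}^2\le4\,\tn w^2$. The triangle inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dissipation}]
    The regularity assertions are in Lemma~\ref{lem:regularity}. Assume that $\FI_q(\mu_t\mmid\pi)\ge4L^2r^{2s}$, that is, $\tn u\ge2Lr^s$. By~\eqref{eq:derivative} and Cauchy--Schwarz, it is enough to show that $\tn\delta\le\tn u/2$.

    Suppose instead that $\tn\delta>\tn u/2\ge Lr^s$, and let $D\deq\tn{x_t-x_0}<\infty$. By~\eqref{eq:holder} and Jensen's inequality, $\tn\delta\le LD^s$. This forces $D>r$, and then~\eqref{eq:step} gives $\tn\delta\le Lr^{s-1}D\le D/(16qh)$. Now apply Lemma~\ref{lem:displacement}, using $\sqrt{2dt}\le r/\sqrt2$ and $\tn u<2\,\tn\delta$:
    \begin{align*}
        D\le\frac r{\sqrt2}+4qh\,\tn\delta\le\Bigl(\frac1{\sqrt2}+\frac14\Bigr)D<D\,.
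    \end{align*}
    This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

With $r=2\sqrt{dh}$, the condition $h\le h_\star$ reads
\begin{align}\label{eq:floor}
    4L^2r^{2s}\le\frac{\varepsilon}{q^2\CLOI}\,.
\end{align}
As $\varepsilon^{-1},\CLOI,L\ge1$ and $q\ge2$, this implies $qLr^s\le1/2$ and $r\le1/4$. Since $h\le r^2/4$, we get $16qhLr^{s-1}\le4r\,qLr^s\le1$. So~\eqref{eq:step} holds and Proposition~\ref{prop:dissipation} applies.

Write $R(t)\deq\Ren_q(\mu_t\mmid\pi)$. If $t\notin h\N$ and $R(t)\ge\varepsilon$, then $\varphi(R(t))\ge\varepsilon$, so Lemma~\ref{lem:lo} and~\eqref{eq:floor} give $\FI_q(\mu_t\mmid\pi)\ge4L^2r^{2s}$. By Proposition~\ref{prop:dissipation} and Lemma~\ref{lem:lo},
\begin{align}\label{eq:ode}
    R'(t)\le-\frac{\varphi(R(t))}{2q\CLOI}\qquad\text{whenever }t\notin h\N\text{ and }R(t)\ge\varepsilon\,.
\end{align}
Thus the continuous function $R$ decreases while it is above $\varepsilon$. Once it is at most $\varepsilon$, it remains so.

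Suppose that $Nh\ge T_\star$ but $R(Nh)>\varepsilon$. Then $R>\varepsilon$ on all of $[0,Nh]$. Let $\Phi(a)\deq\int_\varepsilon^a\D b/\varphi(b)$, and note that $T_\star=2q\CLOI\,\Phi(R_0)$. Integrating~\eqref{eq:ode} gives
\begin{align*}
    0<\Phi(R(Nh))\le\Phi(R_0)-\frac{Nh}{2q\CLOI}=\frac{T_\star-Nh}{2q\CLOI}\le0\,,
\end{align*}
which is impossible. Finally, \eqref{eq:new_rate} is the order of $\lceil T_\star/h_\star\rceil$. \qed

\section{Conclusion}\label{scn:conclusion}

The interpolation method covers the full range from Poincar\'e to log-Sobolev, with weak smoothness, once the tilted error is estimated through the Gaussian kernel of the algorithm. This proves the main theorem of~\cite{CELSZ} with a better rate and uniformly in time. We mention two directions that we have not pursued.
\begin{itemize}
    \item Proposition~\ref{prop:dissipation} assumes no functional inequality. It could be paired with others, such as the modified LSI of the companion result~\cite[Theorem 8]{CELSZ} or the weak Poincar\'e inequalities of~\cite{MFHBE23}.
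    \item For $s=1$, both~\eqref{eq:new_rate} and~\eqref{eq:old_rate} carry a factor $q^3$. Under an LSI, hypercontractivity reduces it~\cite[Theorem 4]{CELSZ}. We do not know the right dependence on $q$ for $\alpha<2$.
\end{itemize}

\appendix

\section{Additional technical details}\label{scn:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
Let $\theta\deq1-1/q$, $F_t\deq\mu_t\,\pi^{-\theta}$, and $K_t(y,x)\deq P_t(y,x)\,e^{\theta\,(V(x)-V(y))}$. With $L^q$ taken with respect to Lebesgue measure,
\begin{align*}
    Z_t=\norm{F_t}_{L^q}^q\,,\qquad F_t(x)=\int K_t(y,x)\,F_0(y)\,\D y\,,\qquad F_0\in L^q\,.
\end{align*}
All of the claims follow from the fact that $K_t$ is dominated by a Gaussian convolution kernel.

\medskip\noindent\textbf{A Gaussian majorant.}
Write $z\deq x-y$ and $g\deq\nabla V(y)$, and let $t\in(0,h]$. By~\eqref{eq:holder}, $V(x)-V(y)\le\langle g,z\rangle+L\,\norm z^{1+s}$. Treating the cases $\norm z\le r$ and $\norm z>r$ separately, and then using~\eqref{eq:step},
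\begin{align*}
    L\,\norm z^{1+s}\le Lr^{s-1}\,(r^2+\norm z^2)\le d+\frac{\norm z^2}{4qt}\,.
\end{align*}
Expanding the squares shows that
\begin{align*}
    -\frac{\norm{z+tg}^2}{4t}+\theta\,\langle g,z\rangle
    =-\Bigl(1-\frac2q\Bigr)\frac{\norm{z-tg}^2}{4t}-\frac{\norm z^2}{2qt}-\frac{t\,\norm g^2}{2q}\,.
\end{align*}
Since $q\ge2$, we conclude that
\begin{align}\label{eq:majorant}
    K_t(y,x)\le e^d\,t^{-d/2}\exp\Bigl(-\frac{\norm z^2}{4qt}-\frac{t\,\norm g^2}{2q}\Bigr)\,.
\end{align}
Fix $t_0\in(0,h)$. For parts (a)--(c) we take $t\in[t_0,h]$, and $\lesssim$ hides constants independent of $t$, $x$, and $y$. Put $Q\deq1+\norm z^2+\norm g^2$ and $\gamma(z)\deq\exp(-\norm z^2/(8qh))$. Then~\eqref{eq:majorant} gives $QK_t\lesssim\gamma(x-y)$, and $H\deq\gamma*F_0$ belongs to $L^q$ by Young's convolution inequality.

\medskip\noindent\textbf{Part (a).}
By~\eqref{eq:kernel}, $P_t+|\partial_tP_t|+\norm{\nabla_xP_t}\lesssim QP_t$. Moreover, $QP_t\,\mu_0(y)\lesssim\pi(x)^\theta\,\gamma(x-y)\,F_0(y)$, which for $x$ in a bounded set is dominated by a fixed integrable function of $y$. So $\mu_t(x)$ is $C^1$ in $(t,x)$, and its derivatives can be taken under the integral. It is positive because $P_t$ is, and hence $\rho_t$ is positive and $C^1$. The same bounds give $F_t+|\partial_tF_t|\lesssim H$. By dominated convergence, $Z_t$ is finite and $C^1$ on $[t_0,h]$, with $\partial_tZ_t=q\int F_t^{q-1}\,\partial_tF_t=q\int\rho_t^{q-1}\,\partial_t\mu_t$.

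\medskip\noindent\textbf{Part (b).}
Since $\rho_t^{q-1}\pi^\theta=F_t^{q-1}$,
\begin{align*}
    Z_t\,\tE Q=\iint F_t(x)^{q-1}\,QK_t(y,x)\,F_0(y)\,\D y\,\D x\lesssim\int H^q<\infty\,.
\end{align*}
The squared norms of $z$, $g$, $w$, and $\delta$ are all $\lesssim Q$. For $u$, apply~\eqref{eq:tweedie}, which relies only on part (a), together with $\tn{\bar w}\le\tn w$.

\medskip\noindent\textbf{Part (c).}
Let $\chi_n\deq\chi(\cdot/n)$, where $\chi$ is smooth, compactly supported, and equal to $1$ near the origin. For every $y$ we have $\int\dv_x(\chi_n\psi_tvP_t)\,\D x=0$. Expanding the divergence and integrating against $\mu_0$,
\begin{align*}
    \tE\Bigl[\chi_n(x_t)\,\Bigl(\frac{\dv_x(vP_t)}{P_t}+(q-1)\,\langle u,v\rangle\Bigr)\Bigr]+\tE\langle\nabla\chi_n(x_t),v\rangle=0\,.
\end{align*}
Here $|\dv_x(vP_t)|/P_t\lesssim Q$, and each of $Q$, $\langle u,v\rangle$, and $\norm v$ is integrable for $\tE$ by part (b). Letting $n\to\infty$ gives~\eqref{eq:ibp}.

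\medskip\noindent\textbf{Continuity at $t=0$.}
The substitution $y=x-\sqrt t\,\zeta$ gives $F_t(x)=\int J_t(x,\zeta)\,F_0(x-\sqrt t\,\zeta)\,\D\zeta$, where $J_t(x,\zeta)\deq t^{d/2}K_t(x-\sqrt t\,\zeta,x)$. By~\eqref{eq:majorant}, $J_t(x,\zeta)\le G(\zeta)\deq e^{d-\norm\zeta^2/(4q)}$. As $t\searrow0$, $J_t(x,\zeta)$ converges pointwise to the density $J(\zeta)$ of $\mathcal N(0,2I_d)$. By Minkowski's inequality,
\begin{align*}
    \norm{F_t-F_0}_{L^q}\le\int\Bigl\{G(\zeta)\,\norm{F_0(\cdot-\sqrt t\,\zeta)-F_0}_{L^q}+\norm{(J_t(\cdot,\zeta)-J(\zeta))\,F_0}_{L^q}\Bigr\}\,\D\zeta\,.
\end{align*}
This tends to $0$ by continuity of translation in $L^q$ and dominated convergence. Hence $Z_t\to Z_0$.
\end{proof}

\end{document}
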